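\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\git}{/\!/}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Point configurations and plane curves meeting a hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Reineke and Weist equating counts of rational plane curves maximally tangent to a line with Euler characteristics of moduli spaces of point configurations. When the prescribed points lie on a hyperbola, the equations for the curves deform the cohomology ring of a toric variety, and both numbers are the multiplicity of the sign representation in this ring. No recursion, tropical geometry or Donaldson-Thomas theory is needed.
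\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof of an equality, due to M.~Reineke and T.~Weist \cite{RW}, between a curve count and a topological invariant. The curves are the rational plane curves of degree $d$ which have maximal contact with a line and pass through the appropriate number of general points. The topological invariant is the (intersection) Euler characteristic of the moduli space of $2d-1$ or $2d$ ordered points in $\PP^{d-1}$.\\[1ex]
The proof rests on one observation. A rational curve having maximal contact with the line at infinity is parametrized by two polynomials $x(s)$ and $y(s)$, and we may take $x$ to be monic. Place the prescribed points at $(a_i,a_i^{-1})$ on the hyperbola $xy=1$. If $t_1,\ldots,t_m$ are the parameters of these points and $u_1,\ldots,u_d$ are the roots of $x$, the incidence conditions become
\begin{equation}\label{system}
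\prod_{j=1}^d(t_i-u_j)=a_i\quad(1\leq i\leq m),\qquad\prod_{i=1}^m(t_i-u_j)=c\quad(1\leq j\leq d),
\end{equation}
where $c^d=a_1\cdots a_m$. These equations deform the cohomology ring of a toric variety $Y$, obtained by dividing the space of point configurations by the diagonal torus instead of the whole group $\mathrm{PGL}_d$. The permutation representation of $S_d$ on the solutions is therefore $H^*(Y)$. Now take the multiplicity of the sign representation. On the solutions, it counts the curves. On $H^*(Y)$, it is the Euler characteristic of the moduli space.\\[1ex]
The original proof \cite{RW} shows that both sides satisfy one recursion. It uses the tropical computation of S.~Fomin and G.~Mikhalkin \cite{FM} for the curves, and motivic Donaldson-Thomas invariants and their comparison with intersection cohomology \cite{MR} for the moduli spaces. The recursion for the curves also follows from a WDVV equation in relative Gromov-Witten theory, by H.~Fan and L.~Wu \cite{FW}. A second proof of the equality is due to P.~Bousseau \cite{Bou}, who reduces it to the Gromov-Witten/Kronecker correspondence by two degenerations in logarithmic Gromov-Witten theory. His result covers other surfaces and has a higher genus refinement, which we do not address.\\[1ex]
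The present argument computes neither side, does not compactify the space of curves, and quotes no result on curve counts. Besides the construction of the quotients, it uses three classical facts on cohomology, stated in Section \ref{methods}. It treats both equalities of \cite{RW} at once, and applies without change to any number $m>d$ of points.\\[1ex]
Several ingredients come from earlier work. Moving the points onto a conic is the key idea of \cite{Bou}; here it is justified by a rescaling argument. The equations \eqref{system} are V.~Batyrev's quantum relations for $Y$, and Proposition \ref{deform} is a version of his argument \cite{Bat}. Passing to anti-invariants, or to solutions with distinct $u_j$, is familiar from the quantum cohomology of Grassmannians \cite{Wit,BCK}; see \cite{PT} for general quotients. Proposition \ref{small} is a case of \cite{RSm}, which we prove by a dimension count. What we add is the identification of the solutions of \eqref{system} with the plane curves, and the resulting proof.\\[1ex]
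The remainder of this section fixes notation and states the results. Section \ref{methods} collects what we quote. Section \ref{point} expresses the Euler characteristic as a number of solutions of \eqref{system}, and Section \ref{curves} does the same for the curve count, proving the main theorem. Section \ref{rec}, which is not needed for this, gives a short derivation of the recursions of \cite{RW} for Poincar\'e polynomials.

\subsection{Moduli spaces of point configurations}

Let $M_{d,m}=(\PP^{d-1})^m\git\mathrm{PGL}_d$ be the quotient for the symmetric linearization. Thus a configuration is semistable if every linear subspace $\PP(U)$ contains at most $\frac md\dim U$ of its points. For $0<d<m$, this is an irreducible projective variety of dimension $(d-1)(m-d-1)$, smooth if $d$ and $m$ are coprime. The space $M_{1,1}$ is a point, as is $M_{0,1}$ by convention.\\[1ex]
All cohomology has complex coefficients. For a projective variety $X$, we write $\chi_{\rm IC}(X)=\sum_i(-1)^i\dim{\rm IH}^i(X)$ and
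$$P_X(q)=\sum_i\dim{\rm IH}^i(X)\,(-q^{1/2})^{i-\dim X}.$$
We abbreviate $P_{d,m}=P_{M_{d,m}}$ and $z_d=P_{d,2d-1}$.

\subsection{Gromov-Witten invariants}

Fix a line $L\subset\PP^2$. As in \cite{FM,RW}, let $N_{d,0}(\emptyset,(d))$ be the number of irreducible rational curves of degree $d$ through $2d$ general points which have a tangency of order $d$ with $L$. Let $N_{d,0}((d),\emptyset)$ be the number of such curves through $2d-1$ general points for which the point of tangency is prescribed.\\[1ex]
For $d,e\geq1$, a \emph{polynomial curve of type} $(d,e)$ is the image of a polynomial map $f=(x,y):\C\to\C^2$ which is birational onto its image, with $\deg x=d$ and $\deg y=e$. The map is unique up to an affine change of parameter, so these curves depend on $d+e$ parameters. Let $N(d,e)$ be the number of them passing through $d+e$ general points.\\[1ex]
Take $L$ to be the line at infinity. A rational curve of degree $d$ has a tangency of order $d$ with $L$ when $L$ pulls back to $d\cdot\infty$ on its normalization, that is, when it is parametrized by polynomials with $\max(\deg x,\deg y)=d$. The point of tangency is $[1:0:0]$ exactly when $\deg y<d$. In each of the two problems only the largest possible type has enough parameters, and the curves which are singular at infinity have too few. Hence
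\begin{equation}\label{types}
N_{d,0}(\emptyset,(d))=N(d,d),\qquad N_{d,0}((d),\emptyset)=N(d,d-1),
\end{equation}
the latter for $d\geq2$.

\subsection{Main results}

\begin{thm}\label{main} For all $d,e\geq1$, we have
$$N(d,e)=\chi_{\rm IC}(M_{d,d+e}).$$
\end{thm}

The main result of \cite{RW} is the special case $e\in\{d,d-1\}$.

\begin{cor}[{\cite[Corollary 1.3]{RW}}]\label{maincor} For all $d\geq1$, we have
$$N_{d,0}(\emptyset,(d))=\chi_{\rm IC}(M_{d,2d}),\qquad N_{d,0}((d),\emptyset)=\chi(M_{d,2d-1})=z_d(1).$$
\end{cor}

For completeness we also reprove the identities from which the corollary was originally deduced.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{RW}}]\label{recursions} For $r\geq2$ and $d\geq1$, we have $P_{d,rd}=P_{\PP^{d-1}}P_{d,rd-1}$, and
\begin{equation}\label{expid}
\sum_{k\geq0}P_{k,rk+1}\frac{\xi^k}{(rk)!}=\exp\Big(\sum_{k\geq1}P_{\PP^{k-1}}^2P_{k,rk-1}\frac{\xi^k}{(rk)!}\Big).
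\end{equation}
Moreover, $z_1=1$, and
$$z_{d+1}=\sum_{n\geq1}\frac{(2d)!}{n!}\sum_{\substack{k_1+\cdots+k_n=d\\k_i>0}}\ \prod_{i=1}^n\frac{P_{\PP^{k_i-1}}^2z_{k_i}}{(2k_i)!}=\sum_{k=1}^{d}\binom{2d-1}{2k-1}P_{\PP^{k-1}}^2z_kz_{d+1-k}.$$
\end{thm}

For $r=1$ the spaces $M_{k,k+1}$ are points, and \eqref{expid} degenerates to the series for $\exp(\xi)$.

\section{Quiver moduli and toric methods}\label{methods}

This section states the known results which we use.

\subsection{Quiver moduli and abelianization}

Let $V$ be the affine space of representations of dimension vector ${\bf d}$ of a quiver without oriented cycles, and let $G=\prod_i\GL_{d_i}$ act by base change. Let $\Theta$ be an integral linear form on dimension vectors with $\Theta({\bf d})=0$. A representation is semistable if $\Theta\leq0$ on all its subrepresentations, and stable if $\Theta<0$ on the non-zero proper ones.\\[1ex]
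We recall from \cite{King} that the semistable representations with $\Theta=0$ form an abelian category whose simple objects are the stable ones. The quotient $V\git G$ of the semistable locus is projective, and its points record Jordan-H\"older factors. The stabilizer of a stable representation consists of the scalars, and the stable part of $V\git G$ is smooth of dimension $\dim V-\dim G+1$ if it is non-empty.\\[1ex]
Let $T\subset G$ be the diagonal torus. Semistability for $T$ is the same condition, tested only on subrepresentations spanned by coordinate vectors. The group $W=\prod_iS_{d_i}$ acts on $V\git T$. We call $\Theta$ \emph{generic} if $\Theta({\bf e})\neq0$ for all $0<{\bf e}<{\bf d}$. Both quotients are then smooth and projective.

\begin{thm}\label{abelian} If $\Theta$ is generic, then $V\git G$ has no odd cohomology. Up to a shift of degree, $H^*(V\git G)$ is isomorphic to the subspace $H^*(V\git T)^{\sgn}$ on which $W$ acts by the sign character.
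\end{thm}

This is the abelianization theorem of G.~Ellingsrud and S.~A.~Str{\o}mme \cite{ES}; see also \cite{Mar}. The form stated here is \cite[Lemma 25]{Fra}, together with the equality of Chow ring and cohomology \cite{KW}.

\subsection{Cohomology of toric quotients}

Let a torus act on $\C^n$ with weights $\chi_1,\ldots,\chi_n$, and let $Y$ be a non-empty projective quotient of $\C^n$. Assume that the torus, modulo the kernel of the action, acts freely on the semistable locus. In $R=\C[z_1,\ldots,z_n]$, let $\fa$ be the ideal generated by those monomials $z^A=\prod_{i\in A}z_i$ for which the subspace $\{z_i=0,\ i\in A\}$ is unstable. Let $\Lambda$ be the space of linear forms $\sum c_iz_i$ with $\sum c_i\chi_i=0$.

\begin{thm}[{\cite[\S10]{Dan}, \cite[\S12.4]{CLS}}]\label{toric} The Stanley-Reisner ring $R/\fa$ is a free graded module over $\Sym\Lambda$. Sending $z_i$ to the class of the divisor $\{z_i=0\}$ induces an isomorphism $R/(\fa+\Lambda R)\simeq H^*(Y)$.
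\end{thm}

\subsection{Small resolutions}

A birational morphism $\tM\to M$ of projective varieties, with $\tM$ smooth, is \emph{small} if for each $k>0$ the locus in $M$ with fibres of dimension at least $k$ has codimension greater than $2k$.

\begin{thm}[{\cite[\S6.2]{GM}}]\label{ih} For a small resolution, ${\rm IH}^*(M)\simeq H^*(\tM)$ as graded vector spaces.
\end{thm}

\section{Techniques for moduli spaces of point configurations}\label{point}

In this section and the next, we fix $d,e\geq1$ and put $m=d+e$ and $[m]=\{1,\ldots,m\}$.

\subsection{Two stabilities}

Let $V$ be the space of $m\times d$ matrices $(z_{ij})$, with rows $v_1,\ldots,v_m\in\C^d$, acted on by $G=(\C^*)^m\times\GL_d$. This is a space of representations of the $m$-subspace quiver. A subrepresentation is a pair $(I,U)$ with $I\subset[m]$, $U\subset\C^d$ and $v_i\in U$ for all $i\in I$; its dimension vector is $(I,\dim U)$. The stability
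$$\Theta(I,k)=d|I|-mk$$
has quotient $M_{d,m}$.\\[1ex]
We perturb it by making the first point slightly lighter. Put $w_1=d$ and $w_i=d+1$ for $i>1$, let $w=\sum_iw_i$, and define
$$\tT(I,k)=d\sum_{i\in I}w_i-wk=(d+1)\,\Theta(I,k)+\begin{cases}k-d&\text{if }1\in I,\\k&\text{if }1\notin I.\end{cases}$$
If $\Theta(I,k)\neq0$, then $\tT(I,k)$ has the same sign. If $\Theta(I,k)=0$ and $0<k<d$, then $\tT(I,k)$ is negative for $1\in I$ and positive for $1\notin I$. So $\tT$ is generic. Denote its quotient by $\tM_{d,m}$.

\begin{pro}\label{small} The natural map $\tM_{d,m}\to M_{d,m}$ is a small resolution.
\end{pro}

\begin{proof}
The map is an isomorphism over the $\Theta$-stable locus, which contains the configurations in linearly general position. Consider the points of $M_{d,m}$ having $n\geq2$ Jordan-H\"older factors, of given dimension vectors $(I_k,d_k)$. Put $e_k=|I_k|-d_k$. All ratios $e_k/d_k$ equal $e/d$, so $\delta=\sum_{k<l}d_ke_l$ does not depend on the order of the factors. The codimension of this locus is at least
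$$(d-1)(e-1)-\sum_k(d_k-1)(e_k-1)=2\delta-(n-1).$$
Over one of its points, each element of the fibre is represented, for some order of the factors, by a block triangular matrix with the factors as diagonal blocks. For a given order, such matrices form an affine space of dimension $\sum_{k<l}d_k|I_l|$. It is preserved by the group of block triangular base changes which act by a scalar on each factor. This group has dimension $\sum_{k<l}d_kd_l+n$, and has one-dimensional stabilizers at $\tT$-stable points. So the fibre has dimension at most $\delta-(n-1)$, and twice this number is less than $2\delta-(n-1)$.
\end{proof}

Let $Y=V\git T$ be the toric quotient for $\tT$, on which $S_d$ acts by permuting columns. By Proposition \ref{small} and Theorems \ref{abelian} and \ref{ih}, the space $M_{d,m}$ has no odd intersection cohomology, and
\begin{equation}\label{chisgn}
\chi_{\rm IC}(M_{d,m})=\dim H^*(Y)^{\sgn}.
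\end{equation}

\subsection{Deformation of the cohomology ring}

We spell out Theorem \ref{toric} for $Y$, with $R=\C[z_{ij}]$. Call a pair of subsets $I\subset[m]$, $J\subset[d]$ \emph{destabilizing} if $\tT(I,|J|)>0$. A matrix is unstable for $T$ exactly when it vanishes on $I\times J^c$ for some destabilizing pair. So $\fa$ is generated by the corresponding monomials $z^{I\times J^c}$. The monomials outside $\fa$, which we call \emph{standard}, form a basis of $R/\fa$. The space $\Lambda$ consists of the linear forms killed by the substitution $z_{ij}=t_i-u_j$.\\[1ex]
Let $\cT$ be the $m$-dimensional torus of all $\tau=(a_1,\ldots,a_m,c)\in(\C^*)^{m+1}$ with $c^d=a_1\cdots a_m$. For $\tau\in\cT$, let $E_\tau$ be the quotient of $R$ by the relations
$$\prod_jz_{ij}=a_i\quad(i\in[m]),\qquad\prod_iz_{ij}=c\quad(j\in[d]).$$
Then $E_\tau/\Lambda E_\tau$ is the coordinate ring of the scheme $\Sigma_\tau$ of solutions $(t,u)$ of \eqref{system}, taken up to simultaneous translation. We normalize solutions by $\sum_ju_j=0$. Below, ``very general'' means outside countably many proper closed subvarieties.

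\begin{pro}\label{deform} For very general $\tau\in\cT$, the representations $E_\tau/\Lambda E_\tau$ and $H^*(Y)$ of $S_d$ are isomorphic.
\end{pro}

\begin{proof}
We first show that the standard monomials form a basis of $E_\tau$ for every $\tau$. Let $K\subset\Z^{m\times d}$ be the lattice of matrices $(\alpha_i-\beta_j)$ with $\alpha_i,\beta_j\in\Z$. The $z_{ij}$ are units in $E_\tau$, and the relations say that
$$z^\kappa=\prod_ia_i^{\alpha_i}\prod_jc^{-\beta_j}\qquad\text{for }\kappa=(\alpha_i-\beta_j)\in K.$$
The right hand side is a well defined character of $K$, because $c^d=\prod_ia_i$. Hence any set of representatives of $\Z^{m\times d}/K$ gives a monomial basis of $E_\tau$. We must show that each class contains exactly one standard exponent.

Each class contains a nonnegative matrix, since the all-ones matrix lies in $K$. In $E_\tau$ we have
\begin{equation}\label{rule}
z^{I\times J^c}=c^{-|J|}\Big(\prod_{i\in I}a_i\Big)\,z^{I^c\times J}.
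\end{equation}
Suppose that $(I,J)$ is destabilizing. Replacing the left side by the right lowers the degree by $\Theta(I,|J|)\geq0$. If $z_{ij}$ is given weight $w_i$, it lowers the weight by $\tT(I,|J|)>0$. So finitely many such replacements turn any monomial into a multiple of a standard one, of no larger degree.

For uniqueness, let $z^\kappa,z^{\kappa'}$ be monomials with $\kappa-\kappa'=(\alpha_i-\beta_j)\neq0$. Let $I$ and $J$ be the sets of indices at which $\alpha_i$ and $\beta_j$ equal the largest of these $m+d$ numbers. Then $z^{I\times J^c}$ divides $z^\kappa$, and $z^{I^c\times J}$ divides $z^{\kappa'}$. Since $\tT$ is generic, one of $(I,J)$ and $(I^c,J^c)$ is destabilizing. So the two monomials are not both standard.

Using this basis, we identify $E_\tau$ with $R/\fa$ as a vector space. The quotient map becomes a linear map $\rho_\tau:R\to R/\fa$ which does not raise degrees, and whose matrix entries are regular functions of $\tau$. On the curve $a_i=\epsilon^{dw_i}$, $c=\epsilon^w$ in $\cT$, the coefficient in \eqref{rule} is $\epsilon^{\tT(I,|J|)}$. Hence $\rho_\tau$ tends to the natural projection $R\to R/\fa$ as $\epsilon\to0$.

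Choose a graded $S_d$-stable complement $B$ to $\fa+\Lambda R$ in $R$, and put $F=\Sym\Lambda\otimes B$. By Theorem \ref{toric}, we have $B\simeq H^*(Y)$, and multiplication gives a graded isomorphism $F\to R/\fa$. For each $n$, the map $F_{\leq n}\to(R/\fa)_{\leq n}$ induced by $\rho_\tau$ is thus a square matrix whose determinant has a non-zero limit along our curve. For very general $\tau$, none of these determinants vanishes, so the multiplication map $F\to E_\tau$ is bijective. It is $S_d$-equivariant and $\Sym\Lambda$-linear, and reducing modulo $\Lambda$ gives $B\simeq E_\tau/\Lambda E_\tau$.
\end{proof}

\subsection{The Euler characteristic as a number of solutions}

Write $h(s)=\prod_i(t_i-s)$, so that the second half of \eqref{system} reads $h(u_j)=c$.

\begin{lem}\label{reduced} For general $\tau$, the scheme $\Sigma_\tau$ is finite and reduced, and at each of its points the polynomial $h-c$ has only simple roots.
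\end{lem}

\begin{proof}
Let $\Sigma$ be the scheme of all $(t,u,c)$, up to translation of $(t,u)$, with $h(u_j)=c\neq0$ for all $j$. The $\Sigma_\tau$ are the fibres of the map $\Sigma\to\cT$ given by $a_i=\prod_j(t_i-u_j)$. Forgetting $u$ is a finite map from $\Sigma$ to the $m$-dimensional variety $(\C^m/\C)\times\C^*$. It is \'etale over the dense open set where $h-c$ has simple roots. The part of $\Sigma$ over this set is therefore smooth of dimension $m$, and the rest has dimension less than $m=\dim\cT$. The rest misses the general fibre, and generic smoothness finishes the proof.
\end{proof}

\begin{cor}\label{solutions} For very general $\tau$, the number of $S_d$-orbits of points of $\Sigma_\tau$ with pairwise distinct $u_j$ equals $\chi_{\rm IC}(M_{d,m})$.
\end{cor}

\begin{proof}
By Proposition \ref{deform} and Lemma \ref{reduced}, $H^*(Y)$ is the permutation representation on the finite set $\Sigma_\tau$. An orbit with distinct $u_j$ is free, and contributes the sign representation once. Any other orbit has a transposition in its stabilizer, and contributes nothing. Now apply \eqref{chisgn}.
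\end{proof}

\section{Plane curves and proofs of the main results}\label{curves}

\subsection{Moving the points onto a hyperbola}

Let $X$ be the space of all $(f,t)$, where $f=(x,y)$ is a polynomial map with
$$x(s)=s^d+(\text{terms of degree at most }d-2),\qquad\deg y=e,$$
and $t=(t_1,\ldots,t_m)$ is a tuple of distinct complex numbers. It is smooth of dimension $2m$. Define
$$\ev:X\to(\C^2)^m,\qquad\ev(f,t)=(f(t_1),\ldots,f(t_m)).$$
A general fibre of $\ev$ has $d\cdot N(d,e)$ points. Indeed, if $f$ is not birational onto its image, that image has type $(d/k,e/k)$ for some $k\geq2$, and so cannot contain $m$ general points. Among the remaining $(f,t)$, those for which some $f(t_i)$ is a multiple point of the curve form a set of dimension less than $2m$. Finally, each curve has exactly $d$ parametrizations normalized as above, related by $s\mapsto\zeta s$ with $\zeta^d=1$.\\[1ex]
Let $C\subset\C^2$ be the hyperbola $xy=1$. It contains no non-constant polynomial curve, and this is why we can specialize the points to it.

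\begin{pro}\label{hyperbola} For general $p\in C^m$, the fibre $\ev^{-1}(p)$ has $d\cdot N(d,e)$ points.
\end{pro}

\begin{proof}
Let $Z=\ev^{-1}(C^m)$. For $(f,t)\in Z$, the polynomial $xy-1$ has degree $m$ and the $m$ distinct roots $t_i$, which are therefore simple. Varying the $t_i$ shows that $\ev$ is transverse to $C^m$, so $Z$ is smooth of dimension $m$. Choose a dense Zariski open set $\Omega\subset C^m$, consisting of tuples of distinct points, over which $Z\to C^m$ is finite and \'etale. Fix $p\in\Omega$. By transversality, $\ev$ is a local isomorphism at every point of $\ev^{-1}(p)$.

It now suffices to show that every sequence $(f_\nu,t_\nu)$ in $X$ with $\ev(f_\nu,t_\nu)\to p$ has a subsequence converging in $X$. For then all fibres of $\ev$ near $p$ have the same cardinality, and some of them are general. We pass to subsequences freely.

Fix $i$. Choose $r_\nu>0$ such that, in
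$$g_\nu(s)=f_\nu(t_{\nu,i}+r_\nu s),$$
the largest modulus of a coefficient of a positive power of $s$ is $1$. We may assume that $g_\nu$ converges to a polynomial map $g$. This map is non-constant, with $g(0)=p_i\in C$. The equation of $C$ thus pulls back under $g$ to a non-zero polynomial vanishing at $0$. By continuity of roots, there are $s_\nu\to0$ with $g_\nu(s_\nu)\in C$. Putting $t'_{\nu,i}=t_{\nu,i}+r_\nu s_\nu$, we get
$$f_\nu(t'_{\nu,i})\in C,\qquad f_\nu(t'_{\nu,i})\to p_i.$$
Do this for every $i$. As the $p_i$ are distinct, $(f_\nu,t'_\nu)$ lies in $Z$ for large $\nu$, and its image tends to $p$. Since $Z$ is proper over $\Omega$, we may assume that it converges in $Z$. In particular, $f_\nu$ converges to a map $f$ of the required form.

The $t_{\nu,i}$ are bounded, because the monic polynomials $x_\nu$ converge and the values $x_\nu(t_{\nu,i})$ are bounded. So we may assume $t_\nu\to t$. Then $f(t_i)=p_i$, hence the $t_i$ are distinct and $(f,t)\in X$.
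\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{maincor}}

Choose $a\in(\C^*)^m$ very general, and put $p_i=(a_i,a_i^{-1})$. There are $d$ points $\tau=(a,c)$ of $\cT$ over $a$. Since $\cT\to(\C^*)^m$ is finite, we may assume that Lemma \ref{reduced} and Corollary \ref{solutions} apply to all of them.\\[1ex]
Let $(f,t)\in\ev^{-1}(p)$, and write $x(s)=\prod_j(s-u_j)$, so that $\sum_ju_j=0$. The polynomials $1-xy$ and $h$ have the same degree and the same simple roots. Hence
\begin{equation}\label{factor}
1-xy=h/c
\end{equation}
for a unique $c\neq0$. The conditions $x(t_i)=a_i$ are the first half of \eqref{system}, and evaluating \eqref{factor} at $u_j$ gives the second half. Multiplying the equations in each half gives $c^d=\prod_ia_i$. Thus $(t,u)\in\Sigma_{(a,c)}$. The $u_j$ are distinct, because $x$ divides $h-c$, which has simple roots by Lemma \ref{reduced}.\\[1ex]
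Conversely, let $(t,u)\in\Sigma_{(a,c)}$ have distinct $u_j$. Then $x=\prod_j(s-u_j)$ divides $h-c$, so \eqref{factor} defines a polynomial $y$ of degree $e$. We have $f(t_i)=p_i$, and the $t_i$ are distinct because the $a_i$ are.\\[1ex]
So $\ev^{-1}(p)$ is in bijection with the set of $S_d$-orbits of solutions with distinct $u_j$, taken over all $d$ values of $c$. Proposition \ref{hyperbola} and Corollary \ref{solutions} give
$$d\cdot N(d,e)=|\ev^{-1}(p)|=d\cdot\chi_{\rm IC}(M_{d,m}),$$
which is Theorem \ref{main}.\\[1ex]
Corollary \ref{maincor} follows by \eqref{types}. Here we use that $M_{d,2d-1}$ is smooth, of even dimension and without odd cohomology, so that $\chi_{\rm IC}=\chi=z_d(1)$. In the remaining case $d=1$ of the second formula, there is one line through two points, and $M_{1,1}$ is a point.\qed

\begin{rem} Let $d=2$ and $m=5$. The torus fixed points of $Y$ correspond to the $30$ spanning trees of the complete bipartite graph $K_{5,2}$ in which both vertices of the smaller part have three neighbours. So \eqref{system} has $30$ solutions. Those with $u_1=u_2=0$ satisfy $t_i^2=a_i$ and $\prod_it_i=c$, and there are $16$ of them. The others form $7$ orbits. This is the Euler characteristic of the quintic del Pezzo surface $M_{2,5}$, and the number of rational cubics through five points with a prescribed flex and flex tangent.
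\end{rem}

\section{Recursions for Poincar\'e polynomials}\label{rec}

We prove Theorem \ref{recursions} by counting semistable matrices in two ways. The first count is the argument of \cite{ER} for framed moduli spaces. The second takes the place of Donaldson-Thomas invariants.\\[1ex]
Write $[X]$ for the virtual Poincar\'e polynomial of a variety, normalized by $[\C]=q$. It is additive, invariant under bijective morphisms, and multiplicative in Zariski locally trivial fibrations. For $X$ smooth and projective without odd cohomology, $[X]=(-q^{1/2})^{\dim X}P_X$. For a generic stability, the stable locus in $V$ is a principal bundle over the moduli space under $G/\C^*\simeq(\C^*)^{m-1}\times\GL_d$. Such bundles are Zariski locally trivial, so the stable locus has class $[G]/(q-1)$ times that of the moduli space.

\subsection{Adding a point}

Fix $r\geq2$. For $0<k<d$, the inequality $\tT(I,k)<0$ for $rd$ vectors says that $|I\setminus\{1\}|\leq rk-1$. Hence $(v_1,\ldots,v_{rd})$ is $\tT$-stable exactly when $v_1\neq0$ and $(v_2,\ldots,v_{rd})$ is stable. This gives
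\begin{equation}\label{bundle}
[\tM_{d,rd}]=[\PP^{d-1}]\,[M_{d,rd-1}],
\end{equation}
and Proposition \ref{small} yields $P_{d,rd}=P_{\PP^{d-1}}P_{d,rd-1}$.\\[1ex]
Call a subrepresentation $(I,U)$ of a semistable $rd\times d$ matrix \emph{tight} if $|I|=r\dim U$. Tight subrepresentations are closed under sums and intersections, being the subobjects in the category of semistable representations. Since the tuple $(v_0,v_1,\ldots,v_{rd})$ is stable exactly when each proper subspace $U$ contains at most $r\dim U$ of its vectors, it is stable if and only if $(v_1,\ldots,v_{rd})$ is semistable and $v_0$ lies in no proper tight subspace.

\subsection{Two counts}

Let $\sigma_d$ be the class of the variety of semistable $rd\times d$ matrices, divided by $[G]$, with $\sigma_0=1$. Let $d=k+l$. A semistable matrix with a tight subrepresentation $(I,U)$, for fixed $I$ and $\dim U=k$, is given by $U$, by semistable representations on $U$ and $\C^d/U$, and by lifts of $rl$ vectors from $\C^d/U$. The choice of $U$ contributes $[\GL_d]/(q^{kl}[\GL_k][\GL_l])$, and the lifts contribute $q^{rkl}$. After division by the classes of the groups, a factor $q^{(r-1)kl}$ remains.\\[1ex]
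First sort the pairs consisting of a semistable matrix and a vector $v_0\in\C^d$ by the smallest tight subrepresentation containing $v_0$. This gives
$$q^d\sigma_d=\sum_{k+l=d}\binom{rd}{rk}q^{(r-1)kl}\,[M_{k,rk+1}]\,\sigma_l.$$
Next sort the semistable matrices by the largest tight subrepresentation with $1\notin I$. It is characterized, among those with $1\notin I$, by having a $\tT$-stable quotient. Denoting the dimension of this quotient by $k$, we get, for $d\geq1$,
$$\sigma_d=\sum_{k+l=d,\ k>0}\frac kd\binom{rd}{rk}q^{(r-1)kl}\,\frac{[\tM_{k,rk}]}{q-1}\,\sigma_l.$$
Put $\gamma_k=q^{-(r-1)k(k-1)/2}/(rk)!$, so that $\gamma_d\binom{rd}{rk}q^{(r-1)kl}=\gamma_k\gamma_l$, and form the series
$$S=\sum_{k\geq0}\gamma_k\sigma_k\xi^k,\qquad A=\sum_{k\geq0}\gamma_k[M_{k,rk+1}]\xi^k,\qquad D=\sum_{k\geq1}\gamma_k[\tM_{k,rk}]\xi^k.$$
The two counts read $S(q\xi)=A(\xi)S(\xi)$ and $(q-1)S'=D'S$. Therefore
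$$A(\xi)=\exp\frac{D(q\xi)-D(\xi)}{q-1}=\exp\Big(\sum_{k\geq1}\gamma_k[\PP^{k-1}][\tM_{k,rk}]\xi^k\Big).$$
Both $M_{k,rk+1}$ and $\PP^{k-1}\times\tM_{k,rk}$ have dimension $(r-1)k(k-1)$. In view of \eqref{bundle}, this identity is \eqref{expid}.

\subsection{Duality}

It remains to use the classical association of point sets \cite[Chapter III]{DO}. The columns of a semistable matrix span a $d$-dimensional subspace $N\subset\C^m$, and semistability says that $\rk(N\to\C^I)\geq d|I|/m$ for all $I$. Since
$$\rk(N^\perp\to\C^I)=|I|-d+\rk(N\to\C^{I^c}),$$
this is equivalent to $\rk(N^\perp\to\C^I)\geq(m-d)|I|/m$ for all $I$. Dividing by $(\C^*)^m$, the map $N\mapsto N^\perp$ induces $M_{d,m}\simeq M_{m-d,m}$. In particular, $P_{d,2d+1}=z_{d+1}$.\\[1ex]
Substitute this in \eqref{expid} for $r=2$. Expanding the exponential gives the first recursion for $z_{d+1}$, and differentiating with respect to $\xi$ gives the second. This proves Theorem \ref{recursions}.\qed

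\begin{rem} By Corollary \ref{maincor}, setting $q=1$ in these recursions recovers the formula of \cite[Theorem 4.9]{FM} for $N_{d,0}((d),\emptyset)$. It is thus a consequence of the present argument rather than an input to it.
\end{rem}

\end{document}
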